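\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restated}{\restatedname}
\newenvironment{restate}[2]{\renewcommand{\restatedname}{#1~\ref{#2}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\BDiff}{B\!\Diff}
\newcommand{\hq}{/\!\!/}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
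\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}

\title[Moduli spaces of connected sums of irreducible 3-manifolds]{The cohomology of moduli spaces of connected sums of irreducible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a connected sum of closed, oriented, irreducible 3-manifolds $P_1,\dots,P_n$. Boyd, Bregman and Steinebrunner showed that $\BDiff^+(M)$ fibres over $\BDiff^+(P_1\sqcup\dots\sqcup P_n)$. We compute the cohomology ring of the fibre, for all $n$ and all $P_j$, over every field of characteristic different from $2$. It has a presentation in terms of the rings $H^*(P_j)$, and its Poincar\'e polynomial is a product of explicit factors that involve only first Betti numbers. From this we obtain the rational cohomology ring of $\BDiff^+(M)$ for every connected sum of hyperbolic manifolds and, in terms of the prime factors, for every rational homology sphere. In the second case the answer is governed by the configuration space of $n$ points in $\R^4$.
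\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M=P_1\sharp\cdots\sharp P_n$ be a connected sum of $n\ge2$ closed, oriented, irreducible 3-manifolds, none of which is $S^3$. These are the closed, oriented, non-prime 3-manifolds in which every 2-sphere separates. We write $P_M=P_1\sqcup\dots\sqcup P_n$ and $[n]=\{1,\dots,n\}$. Our aim is to find the characteristic classes of smooth oriented $M$-bundles, that is, the cohomology ring of $\BDiff^+(M)$.

The problem of describing $\Diff(M)$ through the prime factors of $M$ goes back to C\'esar de S\'a--Rourke \cite{CR}, Hendriks--Laudenbach \cite{HL} and Hendriks--McCullough \cite{HM}. Following a proposal of Hatcher, Boyd, Bregman and Steinebrunner \cite{BBS} recently constructed the \emph{prime decomposition fibre sequence}
\[
\cH\longrightarrow\BDiff^+(M)\longrightarrow\BDiff^+(P_M),\qquad \cH=\cH_0(P_1,\dots,P_n).
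\]
They express $\cH$ as a homotopy colimit of configuration spaces, prove that it is homotopy finite, and set up a spectral sequence for its cohomology. Explicit answers have so far been confined to two prime factors. For $n=2$ one has $\cH\simeq P_1\times P_2\times\SO(3)$ \cite[Example 5.9]{BBS}. Lelkes \cite{Lelkes} found the rational cohomology of the moduli space for a sum of two generic lens spaces, and \cite{BBS} does so for $(S^1\times S^2)^{\sharp2}$.

We remove the restriction on the number of factors.
\begin{enumerate}
\item We compute the ring $H^*(\cH)$ for all $n$ and all $P_1,\dots,P_n$.
\item We compute the ring $H^*(\BDiff^+(M);\Q)$ when the $P_j$ are hyperbolic, and when $M$ is a rational homology sphere.
\end{enumerate}

\subsection*{The cohomology of the fibre}
Cohomology has coefficients in a field $\Bbbk$ of characteristic different from $2$. Seen from the summand $P_j$, any other summand $P_i$ lies inside a ball. Its position is a point $x_{ij}\in P_j$, well defined up to contractible choice. This gives a map
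\[
s\colon\cH\longrightarrow\Pi:=\prod_{j=1}^nP_j^{[n]\setminus j}.
\]
For $a\in H^*(P_j)$, let $a_{ij}\in H^*(\Pi)$ be its pullback along $x_{ij}$. Let $\Delta^l_{ij}\in H^3(\Pi)$ be the pullback of the diagonal class of $P_l\times P_l$ along $(x_{il},x_{jl})$, with the convention that $\Delta^l_{ij}=0$ if $l\in\{i,j\}$. Define $A$ to be the quotient of $H^*(\Pi)$ by the following relations, for all distinct $i,j,k$:
\begin{align}
(a_{ij}-a_{kj})(b_{ik}-b_{jk})&=0\qquad\text{for }a\in H^*(P_j),\ b\in H^*(P_k),\tag{R1}\label{R1}\\
r_{ijk}:=\sum_{l=1}^n\big(\Delta^l_{ij}+\Delta^l_{jk}+\Delta^l_{ki}\big)&=0.\tag{R2}\label{R2}
\end{align}
Let $S$ be the $(n-1)$-dimensional vector space spanned by symbols $\beta_{ij}$ of degree $3$, subject to $\beta_{ij}+\beta_{jk}=\beta_{ik}$. Geometrically, $\beta_{ij}$ measures the rotation of $P_i$ relative to $P_j$.

\begin{restate}{Theorem}{thm:fibre}
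There is an isomorphism of graded rings $H^*(\cH)\cong A\otimes\Lambda(S)$, which is $\pi_0\Diff^+(P_M)$-equivariant for $\Bbbk=\Q$. If $b_j=\dim H^1(P_j)$ and $b=b_1+\dots+b_n$, the Poincar\'e polynomial of $\cH$ is
\begin{equation}\label{eq:poincare}
(1+t^3)^{n-1}\ \prod_{j=1}^n\big(1+b_jt+b_jt^2+t^3\big)\ \prod_{k=2}^{n-1}\big(1+bt+bt^2+kt^3\big).
\end{equation}
\end{restate}

The Betti numbers of the individual terms of the homotopy colimit are sensitive to the cup products of the $P_j$. The theorem shows that this dependence disappears in the colimit.

\subsection*{The cohomology of the moduli space}
For hyperbolic summands the base of the fibre sequence is the classifying space of a finite group \cite{Gabai}.

\begin{restate}{Corollary}{cor:hyp}
If the $P_j$ are hyperbolic, then $H^*(\BDiff^+(M);\Q)\cong(A\otimes\Lambda(S))^{\Isom^+(P_M)}$. If $\Isom^+(P_M)$ is trivial, then \eqref{eq:poincare} is the Poincar\'e polynomial of $\BDiff^+(M)$ over $\Bbbk$.
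\end{restate}

Relation \eqref{R2} is not visible in the mapping class group. As in Morita's argument for surfaces \cite{Morita}, this obstructs realisation: for $n\ge3$ hyperbolic summands, no finite index subgroup of $\pi_0\Diff^+(M)$ lifts to $\Diff^+(M)$ (Corollary~\ref{cor:lift}).

For rational homology spheres a fourth dimension appears. Theorem~\ref{thm:fibre} then gives
\[
H^*(\cH;\Q)\cong H^*\big(\Conf_n(\R^4)\times\SO(4)^{n-1};\Q\big).
\]
Let $e_{ij}=e_{ji}$ be the standard generators of $H^3(\Conf_n(\R^4);\Q)$, and let $O_n$ be the subalgebra generated by their differences. It has Poincar\'e polynomial $\prod_{k=2}^{n-1}(1+kt^3)$. Identify those $P_j$ that are diffeomorphic as oriented manifolds, and let $\fS$ be the group of permutations of identical factors. The group $\SO(3)$ acts on $\BDiff_{D^3}(P_j)\simeq\Fr^+(P_j)\hq\Diff^+(P_j)$ by rotating the fixed disc.

\begin{restate}{Theorem}{thm:qhs}
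If $M$ is a rational homology sphere, there is an isomorphism of graded rings
\[
H^*(\BDiff^+(M);\Q)\cong\Big(O_n\otimes H^*_{\SO(3)}\Big(\prod_{j=1}^n\BDiff_{D^3}(P_j);\Q\Big)\Big)^{\fS}.
\]
\end{restate}

To illustrate this we treat all connected sums of lens spaces.

\begin{restate}{Corollary}{cor:lens}
Let $P_j=L(m_j,q_j)$ and $J=\{j\mid q_j^2\not\equiv1\bmod m_j\}$. Then
\[
H^*(\BDiff^+(M);\Q)\cong\Big(O_n\otimes\Q[p,\,z_j:j\in J]/\langle z_j^2-p^2\rangle\Big)^{\fS},\qquad |p|=|z_j|=4 .
\]
\end{restate}

Our results do not cover manifolds with an $S^1\times S^2$ summand. If $M$ is neither a sum of hyperbolic manifolds nor a rational homology sphere, we determine the coefficients in the rational Serre spectral sequence of the fibre sequence, but not its differentials.

\subsection*{Method and related work}
Up to homotopy, $s$ takes values in an unbased version of Griffin's moduli space of cactus products \cite{Griffin}. Its cohomology is $H^*(\Pi)$ modulo \eqref{R1}. The basis of forests that we use for this ring is Griffin's, and for circles it goes back to Jensen--McCammond--Meier \cite{JMM}. We build a spectral sequence over this space, modelled on that of Cohen--Taylor and Totaro for configuration spaces \cite{CT,Totaro}. The main step is to prove that its $E_3$-page is a resolution of $A\otimes\Lambda(S)$. For homology spheres this is reminiscent of the operadic twisting of pre-Lie operads \cite{CW,DK}, where a similar shift of dimension occurs. We do not use those results.

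\subsection*{Outline}
Section~\ref{sec:background} recalls the homotopy colimit of \cite{BBS} and the cohomology of its local pieces. Section~\ref{sec:ss} constructs the spectral sequence, and Section~\ref{sec:beta} constructs the classes $\beta_{ij}$. Theorem~\ref{thm:fibre} is proved in Section~\ref{sec:fibre} and applied to moduli spaces in Section~\ref{sec:moduli}. Section~\ref{sec:lens} works out the example of lens spaces.

\section{Background on trees, prime markings, and configuration spaces}\label{sec:background}

This section fixes notation and states the results that we quote. An equivalence is a weak homotopy equivalence. We use the Smale conjecture \cite{Hatcher} throughout, in the forms $\Diff_\partial(D^3)\simeq*$ and $\Diff^+(S^3)\simeq\SO(4)$.

\subsection{Trees}
Let $I$ be a finite set with at least two elements. An \emph{$I$-tree} is a finite tree with an injection of $I$ into its vertices, such that unmarked vertices have valence at least $3$. Each edge divides $I$ into two parts, called its \emph{split}, and an $I$-tree is determined by its splits. Write $\Gamma\le\Gamma'$ if $\Gamma'$ is obtained by collapsing edges of $\Gamma$, or equivalently if every split of $\Gamma'$ is a split of $\Gamma$. This defines a finite poset $\cT(I)$. The poset $\cT=\cT([n])$ is a skeleton of the category $\mathrm{Gr}_{0,n}$ of \cite{BBS}.

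Let $H_j$ be the set of half-edges at the vertex $j$, and let $h_j(i)\in H_j$ be the one that points towards $i$. We say that $j$ \emph{separates} $i$ and $k$ if $h_j(i)\ne h_j(k)$. The \emph{median} of three vertices is the vertex that lies on all three paths between them. A tree is \emph{full} if all its vertices are marked.

\subsection{The fibre as a homotopy colimit}
For $\Gamma\in\cT$, a point $y\in\cH^\Gamma$ consists of an oriented submanifold $N\subset\R^\infty$ diffeomorphic to $M$, a system of spheres in $N$ with dual graph $\Gamma$, and a \emph{prime marking} $\iota$ \cite[Definition 4.18]{BBS}. For a vertex or edge $c$ of $\Gamma$, let $N_c\subset N$ be the corresponding closed piece or sphere. Unmarked vertices give punctured 3-spheres. The \emph{maximal prime piece} $\widehat N_j$ is the union of $N_j$ and all the pieces that can be reached from it through unmarked vertices. The prime marking consists of orientation-preserving embeddings $\iota_j\colon\widehat N_j\to P_j$ whose complements are unions of open balls. For $\Gamma\le\Gamma'$, the map $\cH^\Gamma\to\cH^{\Gamma'}$ forgets spheres and restricts $\iota$.

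The closure of $P_j\setminus\iota_j(N_j)$ is a union of disjoint balls $B_h$, indexed by $h\in H_j$. Put $B_{ij}=B_{h_j(i)}$. These balls shrink under the maps $\cH^\Gamma\to\cH^{\Gamma'}$.

For a finite set $v$, let $\cC(v)$ be the moduli space of oriented punctured 3-spheres with parametrised boundary spheres indexed by $v$. For any $o\in v$ we have \cite[Lemma 5.29]{BBS}
\begin{equation}\label{eq:C}
\cC(v)\simeq\Conf^{\mathrm{fr}+}_v(S^3)\hq\SO(4)\simeq\Conf_{v\setminus o}(\R^3)\times\SO(3)^{v\setminus o}.
\end{equation}

\begin{thm}[{\cite[Theorem 4.16, Lemma 4.19, Propositions 5.1 and 5.32]{BBS}}]\label{thm:BBS}
The group $\Diff^+(P_M)$ acts on $\cH=\hocolim_{\Gamma\in\cT}\cH^\Gamma$, and $\BDiff^+(M)\simeq\cH\hq\Diff^+(P_M)$. There are equivariant equivalences
\[
\cH^\Gamma\simeq\Big(\prod_j\Conf^{\mathrm{fr}+}_{H_j}(P_j)\times\prod_{w\text{ unmarked}}\cC(H_w)\Big)\hq\prod_{\text{edges}}\SO(3),
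\]
under which recording the balls $B_h$ corresponds to projecting to $\prod_j\Conf_{H_j}(P_j)$.
\end{thm}

The map that records the balls is a fibre bundle, because it is equivariant and the action on its target is locally retractile \cite[\S2.1]{BBS}. Fix a framing of each $P_j$. For a full tree $F$ this gives an equivalence over the configuration spaces
\begin{equation}\label{eq:full}
\cH^F\simeq\prod_j\Conf_{H_j}(P_j)\times\SO(3)^{n-1}.
\end{equation}

\subsection{Tripod classes}
The moduli space of oriented thrice-punctured spheres with ordered, unparametrised boundary is $B\SO(2)$ \cite[Lemma 6.6]{BBS}. Consider a bundle $V$ of punctured spheres with three chosen boundary spheres $a,b,c$. Cap off the others, and let $\omega_{abc}(V)$ be half the resulting Euler class. It is alternating in $a,b,c$. Under \eqref{eq:C}, the class $\omega_{abo}$ is the standard generator $G_{ab}\in H^2(\Conf_{v\setminus o}(\R^3))$, and
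\begin{equation}\label{eq:cocycle}
\omega_{abc}=G_{ab}+G_{bc}+G_{ca}\qquad\text{for }a,b,c\ne o
\end{equation}
by \cite[Lemma 6.2]{BBS}.

These classes are natural in the following sense (compare \cite[Lemma 6.16]{BBS}). Suppose that $V'\subset V$ is a subbundle of punctured spheres, and that $a,b,c$ lie beyond three different boundary spheres $a',b',c'$ of $V'$. Then $\omega_{abc}(V)=\omega_{a'b'c'}(V')$, since after capping the two bundles differ by collars.

\subsection{Configuration spaces}
Let $P$ be a closed oriented 3-manifold and $H$ a finite set. Define $K(P,H)$ to be the graded commutative algebra over $H^*(P^H)$ with generators $G_{hh'}=-G_{h'h}$ of degree $2$ and relations
\[
G_{hh'}^2=0,\qquad G_{hh'}G_{h'h''}+G_{h'h''}G_{h''h}+G_{h''h}G_{hh'}=0,\qquad (a_h-a_{h'})G_{hh'}=0 .
\]
Here $a_h$ is the pullback of $a\in H^*(P)$ along the coordinate $h$. An \emph{increasing tree} on an ordered set $b$ is a choice of $f(i)<i$ in $b$ for each $i\ne\min b$.

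\begin{thm}[Cohen--Taylor \cite{CT}, Totaro \cite{Totaro}]\label{thm:totaro}
The Leray spectral sequence of the inclusion $\Conf_H(P)\subset P^H$ has $E_2=E_3=K(P,H)$, and $d_3G_{hh'}$ is the diagonal class $\Delta_{hh'}$. The Leray sheaf has one direct summand for each partition of $H$ together with an increasing tree on each block. This summand is the constant sheaf on the corresponding diagonal, generated by $\prod G_{f(i),i}$.
\end{thm}

We choose the sign of the diagonal class so that this formula holds. It satisfies $\Delta_{hh'}=-\Delta_{h'h}$ and restricts to zero on the diagonal. For a full tree $F$, put $K(F)=\bigotimes_jK(P_j,H_j)$. It receives a map from $H^*(\Pi)$. We write $G^l_{ij}\in K(F)$ for $G_{h_l(i)h_l(j)}$, which we read as $0$ if $l\in\{i,j\}$ or $h_l(i)=h_l(j)$. Then $dG^l_{ij}=\Delta^l_{ij}$ in all cases.

\section{A spectral sequence over the space of cacti}\label{sec:ss}

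In this section we decompose $\cH$ according to the positions of the balls $B_{ij}$, rather than according to trees. The advantage is that the local pieces no longer depend on the topology of the $P_j$.

\subsection{The space of cacti}
For $\Gamma\in\cT$ let
\[
\cN^\Gamma=\{x\in\Pi\mid x_{ij}=x_{kj}\text{ whenever }h_j(i)=h_j(k)\}\cong\prod_jP_j^{H_j},
\]
and let $\cN=\bigcup_\Gamma\cN^\Gamma$. Given $x\in\cN^\Gamma$, replace each marked vertex $j$ by $P_j$, attach the half-edges at the points prescribed by $x$, and collapse all edges. The result is a \emph{cactus}: the $P_j$ meet at finitely many points, in the pattern of a tree. The set $v\subset[n]$ of indices meeting at one of these points is a \emph{node}. Two indices $i,k$ lie in a common node exactly when $x_{ij}=x_{kj}$ for all $j\neq i,k$. Hence the nodes depend only on $x$.

The trees $\Gamma$ with $x\in\cN^\Gamma$ are those obtained by choosing $\Gamma_v\in\cT(v)$ for every node and identifying equally marked vertices. They form a subposet $\cT_x\cong\prod_v\cT(v)$ of $\cT$. Let $\Gamma_x\in\cT_x$ be the tree in which each $\Gamma_v$ is a star with unmarked centre, or a single edge if $|v|=2$.

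\subsection{The spectral sequence}
First we define $s$. Consider the topological poset of triples $(\Gamma,y,x)$ with $y\in\cH^\Gamma$ and $x\in\prod\mathring B_{ij}(y)$. Here $(\Gamma,y,x)\le(\Gamma',y',x')$ if $y$ maps to $y'$ and $x=x'$. Forgetting $x$ is an equivalence in each degree of the nerve, so the classifying space is equivalent to $\cH$. Recording $x$ gives $s\colon\cH\to\Pi$. This zig-zag is $\Diff^+(P_M)$-equivariant.

For an open set $U\subset\Pi$ define
\[
\cH^\Gamma(U)=\Big\{y\in\cH^\Gamma\ \Big|\ \prod B_{ij}(y)\subset U\Big\},\qquad\cH(U)=\hocolim_{\Gamma\in\cT}\cH^\Gamma(U).
\]
This makes sense because the balls shrink when edges are collapsed. Let $R^q$ and $R^q_\Gamma$ be the sheaves associated to $U\mapsto H^q(\cH(U))$ and $U\mapsto H^q(\cH^\Gamma(U))$.

\begin{prop}\label{prop:ss}
There is a multiplicative spectral sequence
\[
E_2^{p,q}=H^p(\Pi;R^q)\ \Longrightarrow\ H^{p+q}(\cH),
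\]
whose edge homomorphism on $H^*(\Pi)$ is $s^*$. For each $\Gamma$ it maps to a spectral sequence with $E_2=H^*(\Pi;R^*_\Gamma)$, namely the Leray spectral sequence of $\cH^\Gamma\to\prod_j\Conf_{H_j}(P_j)\subset\Pi$.
\end{prop}
\begin{proof}
Let $X^\Gamma$ be the space of points of $\cH^\Gamma$ together with a centre in the interior of each ball $B_h$. Let $c\colon X^\Gamma\to\Pi$ record the centres. In the zig-zag
\[
\cH^\Gamma(U)\longleftarrow X^\Gamma(U)\longrightarrow c^{-1}(U),
\]
the left map has contractible fibres. The right map is an equivalence because a compact family of balls can be shrunk towards its centres, and this deformation lifts to $X^\Gamma$. So the presheaf $U\mapsto C^*(\cH^\Gamma(U))$ is quasi-isomorphic to $U\mapsto C^*(c^{-1}U)$. In particular its global sections compute the hypercohomology of its sheafification.

The presheaf $U\mapsto C^*(\cH(U))$ has a finite filtration by skeleta, whose quotients are finite sums of shifts of these presheaves. It therefore has the same property, and we take its hypercohomology spectral sequence. This is multiplicative and natural. The claim about the edge homomorphism holds because $s$ sends $\cH(U)$ into $U$.
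\end{proof}

For a full tree $F$, it follows from \eqref{eq:full} and Theorem~\ref{thm:totaro} that the second spectral sequence has $E_2=E_3=K(F)\otimes H^*(\SO(3)^{n-1})$, with $d_3=d$ on $K(F)$.

\subsection{The stalks}
A \emph{standard neighbourhood} of $x\in\Pi$ is a product $U=\prod U_{ij}$, where $U_{ij}\subset P_j$ is the interior of a closed ball around $x_{ij}$. We require two of these closed balls to be equal if their points are equal, and disjoint otherwise. For $x\in\cN$, the distinct balls in $P_j$ correspond to the nodes $v\ni j$, and we denote them by $U_{v,j}$.

If $\cH^\Gamma(U)$ is non-empty then $x\in\cN^\Gamma$. So $R^*$ is supported on $\cN$. For $y\in\cH^\Gamma(U)$, remove from $N$ the interiors of the submanifolds $\iota_j^{-1}(P_j\setminus\bigcup_vU_{v,j})$. What remains is one punctured sphere $N^v$ for each node, with boundary parametrised by the $\partial U_{v,j}$. It does not change when edges are collapsed, so we obtain a map $\cH(U)\to\prod_v\cC(v)$.

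\begin{lem}\label{lem:stalk}
For a standard neighbourhood $U$ of $x\in\cN$, the map $\cH(U)\to\prod_v\cC(v)$ is an equivalence. If $\Gamma\in\cT_x$ and each $\Gamma_v$ is a star, with marked or unmarked centre, then $\cH^\Gamma(U)\to\cH(U)$ is an equivalence.
\end{lem}
\begin{proof}
For $\Gamma\in\cT_x$, let $\ell\Gamma\le\Gamma$ be obtained by adding to each $\Gamma_v$ all the splits $\{j\}\mid v\setminus j$. Thus every marked vertex of $\Gamma_v$ is pulled out to a leaf. The map $\cH^{\ell\Gamma}(U)\to\cH^\Gamma(U)$ forgets, for each new edge, a sphere in $U_{v,j}$ that encloses all the balls there. It also forgets how $\iota$ extends over some punctured spheres. Both choices are contractible by the Smale conjecture, so this map is an equivalence.

The map $\ell$ is right adjoint to the inclusion of its image, hence is homotopy final. Its image has the terminal object $\Gamma_x$. Therefore
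\[
\cH(U)\simeq\hocolim_{\Gamma\in\cT_x}\cH^{\ell\Gamma}(U)\simeq\cH^{\Gamma_x}(U).
\]
The last space is $\prod_v\cC(v)$ by Theorem~\ref{thm:BBS}, since each $U_{v,j}$ is contractible and contains exactly one ball. The second claim follows because $\ell\Gamma=\Gamma_x$ for the trees in question.
\end{proof}

By \eqref{eq:C}, the sheaf $R^0$ is constant on $\cN$ and $R^1=0$. Let $R^\omega\subset R^*$ be the subalgebra generated by $R^0$ and $R^2$, and define $R^\omega_F\subset R_F^*$ in the same way. Then $H^*(\Pi;R^\omega_F)=K(F)$ for full trees $F$.

\begin{lem}\label{lem:omega}
For distinct $i,j,k$ there is a section $\omega_{ijk}\in H^0(\Pi;R^2)$ whose image in $K(F)$, for every full tree $F$, is
\begin{equation}\label{eq:omega}
\sum_l\big(G^l_{ij}+G^l_{jk}+G^l_{ki}\big).
\end{equation}
\end{lem}
\begin{proof}
Let $U$ be a standard neighbourhood of $x\in\cN$. If the median of $i,j,k$ in $\Gamma_x$ is marked, put $\omega_{ijk}=0$ in $H^2(\cH(U))$. Otherwise the median is the centre of a node $v$, and the paths to $i,j,k$ pass through distinct $a,b,c\in v$. In this case put $\omega_{ijk}=\omega_{abc}(N^v)$.

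Let $U'\subset U$ be a standard neighbourhood of another point $x'\in\cN$. If the median is marked for $x$, it is marked for $x'$. If it is the centre of $v$ for $x$ and of $v'$ for $x'$, then $N^{v'}\subset N^v$, and the two classes agree by naturality. Suppose finally that it is the centre of $v$ for $x$ and a marked vertex $l$ for $x'$. Over $\cH(U')$, the bundle $N^v$ then contains the trivial bundle with fibre $\overline U_{v,l}\setminus\bigcup_{v'}U'_{v',l}$. The spheres $a,b,c$ lie beyond three different boundary spheres of it, so $\omega_{abc}(N^v)$ restricts to zero. Thus we have defined a section.

In \eqref{eq:omega}, only the median $l$ of $i,j,k$ in $F$ contributes, by antisymmetry. We compare germs at $x\in\cN^F$. If the median in $\Gamma_x$ is marked, then it equals $l$. The relevant balls lie in different $U_{v,l}$, and both germs vanish. Otherwise, apply naturality to the subbundle $\overline U_{v,l}\setminus\bigcup_h\mathring B_h$ of $N^v$. If $l\notin\{a,b,c\}$, we get $G^l_{ij}+G^l_{jk}+G^l_{ki}$ by \eqref{eq:cocycle}. If $l=c$, say, we get $G^l_{ij}$, and the other two terms vanish near $x$.
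\end{proof}

\section{The rotation classes}\label{sec:beta}

It remains to account for the factors $\SO(3)$ in the stalks. We show that their cohomology comes from global classes. The construction is a variant of one suggested in \cite[Remark 6.15]{BBS}, and rests on the fact that a bundle of punctured 3-spheres has an associated $\SO(4)$-bundle.

\begin{prop}\label{prop:beta}
There are classes $\beta_{ij}\in H^3(\cH)$ with $\beta_{ij}+\beta_{jk}=\beta_{ik}$ that induce an isomorphism of sheaves $R^\omega\otimes\Lambda(S)\cong R^*$. For $\Bbbk=\Q$ they can be chosen so that $\Diff^+(P_M)$ acts on them by permuting the indices.
\end{prop}
\begin{proof}
Let $\bT$ be the topological poset of triples $(\Gamma,y,c)$, where $y\in\cH^\Gamma$ and $c$ is a vertex or edge of $\Gamma$. Here $(\Gamma,y,c)\le(\Gamma',y',c')$ if $y$ maps to $y'$ and $N_c\subset N_{c'}$. Since trees are contractible, $B\bT\to\cH$ is an equivalence. Taking $c=j$ gives a section $\sigma_j$.

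Let $\bT^s\subset\bT$ consist of the triples in which $c$ is not a marked vertex, and let $\bT_j\subset\bT$ consist of those with $N_c\subset\widehat N_j$. A chain that is not contained in $\bT^s$ ends with $c=j$ for a unique $j$, and then it lies in $\bT_j$. Hence $B\bT$ is obtained from $B\bT^s$ by attaching each $B\bT_j$ along $B(\bT^s\cap\bT_j)$.

To a point of $\bT^s$ assign the space $\xi$ of embeddings $N_c\to S^3$, required to preserve orientation if $c$ is a vertex. By the Smale conjecture, every orbit map $\Diff^+(S^3)\to\xi$ is an equivalence. Restriction of embeddings is equivariant. So $\xi$ defines a principal $\SO(4)$-bundle over $B\bT^s$.

On $\bT^s\cap\bT_j$, let $B_c\subset P_j$ be the ball bounded by the image under $\iota_j$ of the sphere of $N_c$ that is closest to $j$. It contains $\iota_j(N_c)$ and grows with $N_c$. Consider the space of embeddings $B_c\to\R^3$ together with a homotopy from the induced framing to the chosen framing of $P_j$. This space is contractible, and it maps to $\xi$ compatibly with restriction. It therefore trivialises the bundle over $B(\bT^s\cap\bT_j)$.

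We can thus extend the bundle over $B\bT$, with a trivialisation on each $B\bT_j$. The sections $\sigma_j$ are all homotopy inverse to the projection. So we obtain an $\SO(4)$-bundle over $\cH$ with $n$ trivialisations. Their differences are maps $g_{ij}\colon\cH\to\SO(4)$ with $g_{ij}g_{jk}\simeq g_{ik}$. Choose $\beta\in H^3(\SO(4))$ that is non-zero on $\SO(3)$, and put $\beta_{ij}=g_{ij}^*\beta$. The class $\beta$ is primitive for degree reasons, so $\beta_{ij}+\beta_{jk}=\beta_{ik}$.

Now restrict to $\cH^{\Gamma_x}(U)\simeq\prod_v\cC(v)$, and let $i,j\in v$. The centre of the star $\Gamma_v$ (its edge, if $|v|=2$) lies in both $\bT_i$ and $\bT_j$. So $g_{ij}$ compares two embeddings of the corresponding piece in $S^3$, which place the framed point $i$, respectively $j$, in a standard position. Use \eqref{eq:C} with $o=i$. Up to inversion, $g_{ij}$ is then homotopic to the projection onto the $j$th factor $\SO(3)$, followed by the inclusion into $\SO(4)$. Hence the $\beta_{ij}$ with $j\in v\setminus i$ form a basis of $H^3(\cC(v))$. Since $\sum_v(|v|-1)=n-1$, the first claim follows from Lemma~\ref{lem:stalk}.

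The $\beta_{ij}$ depend naturally on the homotopy class of the framing of $P_M$, and their germs do not depend on it at all. A framing of a closed, connected 3-manifold is determined up to homotopy by its spin structure and its Hirzebruch defect \cite{KM}. The defect is preserved by orientation-preserving diffeomorphisms, so our framing has a finite orbit under $\pi_0\Diff^+(P_M)$. Over $\Q$ we average $\beta_{ij}$ over this orbit.
\end{proof}

\section{The cohomology of the fibre}\label{sec:fibre}

We now identify $H^*(\Pi;R^\omega)$ with an explicit differential graded algebra $D$ and prove that $D$ is a resolution of $A$. The proof is by induction, so we allow any index set $I\subset[n]$ with at least two elements.

\subsection{The algebra $D$}
\begin{defn}
Let $D(I)\subset\prod_FK(F)$ be the subalgebra generated by the elements $a_{ij}$ and the elements $\omega_{ijk}$ given by \eqref{eq:omega}. The product runs over the full $I$-trees. We write $D=D([n])$.
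\end{defn}

We have $d\omega_{ijk}=r_{ijk}$, so $d$ preserves $D(I)$. The algebra is graded by \emph{weight}, which counts the factors $G$, and by the degree $\deg_j$ coming from $H^*(P_j)$, for each $j$. Accordingly $d=\sum_jd_j$, where $d_j$ lowers weight by $1$ and raises $\deg_j$ by $3$.

The elements $\omega_{ijk}$ are alternating, and
\begin{equation}\label{eq:rel}
\omega_{ijk}=\omega_{ijl}+\omega_{jkl}+\omega_{kil},\qquad(a_{ij}-a_{kj})\,\omega_{ikj}=0 .
\end{equation}
The first relation is clear from \eqref{eq:omega}. The second holds because $\omega_{ikj}=G^j_{ik}$ in $K(F)$ if $j$ separates $i$ and $k$. Relation \eqref{R1} also holds in $D(I)$: no tree has both $j$ separating $i$ and $k$, and $k$ separating $i$ and $j$.

Choose a root $o\in I$, a total order on $I$, and a homogeneous basis of each $H^*(P_j)$ that contains $1$. Put $\bar a_{ij}=a_{ij}-a_{oj}$ for $j\ne o$, and $\bar a_{io}=a_{io}$.

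\begin{defn}
Let $F$ be a full $I$-tree, rooted at $o$. Partition the children of each vertex into \emph{blocks}. A \emph{standard monomial of type $F$} is a product of the following factors:
\begin{enumerate}
\item for each $j\ne o$, an element $a_{oj}$, where $a$ is a basis element of $H^*(P_j)$;
\item for each block $b$ of children of $j$, the product $\prod\omega_{f(i),i,j}$ over an increasing tree $f$ on $b$;
\item for each block $b$ of children of $j$, an element $\bar a_{\min b,\,j}$, where $a$ is a basis element of $H^*(P_j)$ that has positive degree unless $j=o$.
\end{enumerate}
\end{defn}

By \eqref{eq:rel}, we may replace $\min b$ in (3) by any other element of $b$ without changing the monomial. So we have:
\begin{equation}\label{eq:divisible}
\text{if $i$ is a child of $j\neq o$, the monomial is a multiple of some $\bar a_{ij}$.}
\end{equation}

\begin{lem}\label{lem:independent}
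A non-trivial linear combination of standard monomials has non-zero image in $K(F)$ for one of the types $F$ that occur in it.
\end{lem}
\begin{proof}
For $j\ne o$, the element $\bar a_{ij}$ vanishes in $K(F')$ unless $j$ is an ancestor of $i$ in $F'$. By \eqref{eq:divisible}, a monomial of type $F$ therefore vanishes in $K(F')$ unless every ancestor relation of $F$ holds in $F'$. Among the types that occur, choose $F$ with the fewest ancestor relations. Only the monomials of type $F$ survive in $K(F)$. There $\omega_{f(i),i,j}=G^j_{f(i),i}$, so they are linearly independent by Theorem~\ref{thm:totaro}.
\end{proof}

\begin{prop}\label{prop:E2}
The map $H^*(\Pi;R^\omega)\to\prod_FK(F)$ is an isomorphism onto $D$. The standard monomials form a basis of $D$, and likewise of each $D(I)$.
\end{prop}
\begin{proof}
The image contains $D$ by Lemma~\ref{lem:omega}. By Lemma~\ref{lem:independent}, it suffices to show that $\dim H^*(\cN;R^\omega)$ is at most the number of standard monomials. The case of $D(I)$ is the same statement for the summands indexed by $I$.

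Let $\cN_F\subset\cN^F$ be the open subset on which $x_{ij}\ne x_{oj}$ whenever $i$ is a child of $j\ne o$. Each $x\in\cN$ lies in exactly one $\cN_F$. This $F$ is obtained from $\Gamma_x$ by collapsing the edge from each unmarked vertex to its parent. On $\cN_F$ we have $x_{ij}\ne x_{oj}$ exactly when $j$ is an ancestor of $i$. The number of such pairs $(i,j)$ is lower semicontinuous on $\cN$, and each of its level sets is a topological disjoint union of strata $\cN_F$. Hence
\[
\dim H^*(\cN;R^\omega)\le\sum_F\dim H^*_c(\cN_F;R^\omega).
\]

For $x\in\cN_F$ every $F_v$ is a star, so $R^\omega\cong R_F^\omega$ on $\cN_F$ by Lemma~\ref{lem:stalk}. By Theorem~\ref{thm:totaro}, this sheaf has one summand for each choice of blocks and increasing trees. If the children of $j$ form $m_j$ blocks, the summand is the constant sheaf on
\[
P_o^{m_o}\times\prod_{j\ne o}\big\{(z_0,z_1,\dots,z_{m_j})\in P_j^{m_j+1}\ \big|\ z_1,\dots,z_{m_j}\ne z_0\big\}.
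\]
Project the $j$th factor to $z_0$. The compactly supported cohomology of the fibres is the constant system $\widetilde H^*(P_j)^{\otimes m_j}$. So the dimension of $H^*_c$ of the whole product is at most the number of choices for the factors (1) and (3).
\end{proof}

\subsection{Exactness}
We call a complex \emph{exact} if its homology is concentrated in weight zero.

\begin{thm}\label{thm:exact}
The complex $(D(I),d)$ is exact.
\end{thm}

For a non-empty set $J$ and $o\notin J$, let $D^+(J)\subset D(J\cup o)$ be the part with $\deg_o=0$. We give it the differential $d'=\sum_{j\in J}d_j$. It lies in $\prod_FK^+(F)$, where $K^+(F)$ is the part of $K(F)$ with $\deg_o=0$. For any choice of root, the standard monomials with $\deg_o=0$ form a basis of $D^+(J)$.

One can think of $D^+(J)$ as the result of replacing $P_o$ by a ball. The induction compares two descriptions of it, one rooted away from $o$ and one rooted at $o$.

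\begin{lem}\label{lem:step1}
If $|J|\ge2$ and $D(J)$ is exact, then $D^+(J)$ is exact.
\end{lem}
\begin{proof}
Choose a root $p\in J$, and an order in which $o$ comes last. In a standard monomial with $\deg_o=0$, the vertex $o$ has no children. By Lemma~\ref{lem:independent}, $D^+(J)$ therefore injects into the product of the $K^+(F)$ over the trees $F$ in which $o$ is a leaf. For these trees we have maps $K(F\setminus o)\to K^+(F)$. They assemble to a map of differential graded algebras $D(J)\to D^+(J)$ that sends each generator to the generator of the same name.

Each standard monomial of $D^+(J)$ arises uniquely from one of $D(J)$ by inserting $o$. If $o$ forms a new block of children of $j$, the monomial is multiplied by some $\bar a_{oj}$. Otherwise $o$ joins the block of $i=f(o)\in J\setminus p$, and the monomial is multiplied by $\omega_{ioj}$, where $j$ is the parent of $i$. By \eqref{eq:rel}, $D^+(J)$ is thus generated as a $D(J)$-module by
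\[
1,\qquad a_{oj}\quad(j\in J,\ a\text{ a basis element of positive degree}),\qquad\omega_{oip}\quad(i\in J\setminus p).
\]
The number of these generators equals the number of ways to insert $o$. So they form a basis of $D^+(J)$ over $D(J)$.

We may assume that the basis element of $H^3(P_j)$ is the orientation class $\theta$. Modulo the ideal generated by the elements of $D(J)$ of positive degree, we have $\Delta^l_{ip}\equiv0$, as well as $\Delta^l_{oi}\equiv\epsilon\theta_{ol}$ for $l\neq i$ and $\Delta^l_{po}\equiv-\epsilon\theta_{ol}$ for $l\neq p$. Here $\epsilon$ is a fixed sign. Summing over $l\in J$ gives
\[
d'\omega_{oip}\equiv\epsilon(\theta_{op}-\theta_{oi}).
\]
We may therefore replace $\theta_{oi}$ by $d'\omega_{oip}$ in the basis, for every $i\in J\setminus p$. Each pair $\omega_{oip},\,d'\omega_{oip}$ spans an acyclic direct summand. The remaining basis elements are cycles of weight zero, and each spans a copy of $D(J)$.
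\end{proof}

\begin{lem}\label{lem:step2}
If $D^+(J')$ is exact for all non-empty $J'\subset J$, then $D(J\cup o)$ is exact.
\end{lem}
\begin{proof}
This time take $o$ as the root. A standard monomial $m$ of $D^+(J)$ determines a partition $\pi(m)$ of $J$. Each part consists of a block of children of $o$ together with all their descendants. Let $L(J)\subset D^+(J)$ be spanned by the monomials with a single part.

Let $\sigma$ be a partition of $J$. Given a full tree $F_{J'}$ on $J'\cup o$ for each $J'\in\sigma$, glue these at $o$ to form $F$. There is a map $K^+(F)\to\bigotimes K^+(F_{J'})$ that kills $G_{hh'}$ whenever $h,h'\in H_o$ belong to different trees. These maps assemble to a map of differential graded algebras
\[
\rho_\sigma\colon D^+(J)\longrightarrow\bigotimes_{J'\in\sigma}D^+(J').
\]
It fixes the $a_{oj}$. It fixes $\bar a_{ij}$ and $\omega_{ijo}$ if $i$ and $j$ lie in the same part, and kills them otherwise. By \eqref{eq:divisible}, we have $\rho_\sigma(m)=0$ unless $\pi(m)$ refines $\sigma$. The monomials for which $\pi(m)$ refines $\sigma$ map bijectively, up to sign, to the tensor products of standard monomials.

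If $m'$ occurs in $d'm$, then $\rho_{\pi(m')}(d'm)\ne0$, so $\pi(m)$ refines $\pi(m')$. Hence $L(J)$ is a subcomplex, and we can filter $D^+(J)$ by the number of parts. The maps $\rho_\sigma$ identify the associated graded complex with
\[
\bigoplus_\sigma\ \bigotimes_{J'\in\sigma}L(J').
\]
The same holds for every subset of $J$. We claim that each $L(J')$ is exact. By induction on $|J'|$, the quotient $D^+(J')/L(J')$ is exact. The claim then follows from the exact sequence
\[
H_{q+1}\big(D^+(J')/L(J')\big)\longrightarrow H_q(L(J'))\longrightarrow H_q(D^+(J')),
\]
in which $q\ge1$ is the weight.

Now consider $D(J\cup o)$. If $i$ and $k$ lie in the same part of $\pi(m)$, then $(a_{io}-a_{ko})m=0$. Indeed, for two elements of a block of children of $o$ this follows from \eqref{eq:rel}. For a child $i$ of $k$ it follows from \eqref{R1} and \eqref{eq:divisible}. So Proposition~\ref{prop:E2} gives
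\[
D(J\cup o)=\bigoplus_mH^*(P_o)^{\otimes\pi(m)}\otimes m ,
\]
where $m$ runs over the standard monomials of $D^+(J)$. The differential $d'$ is linear over $H^*(P_o^J)$. Filtering by the number of parts again, we obtain the associated graded complex
\[
\bigoplus_\sigma H^*(P_o)^{\otimes\sigma}\otimes\bigotimes_{J'\in\sigma}L(J').
\]
Thus $(D(J\cup o),d')$ is exact. This is in turn the associated graded of $(D(J\cup o),d)$ for the filtration by $\deg_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use induction on $|I|$. Write $I=J\cup o$. For $J'=\{j\}$ the complex $D^+(J')=H^*(P_j)$ lies in weight zero. For the other non-empty $J'\subset J$, it is exact by the inductive hypothesis and Lemma~\ref{lem:step1}. Now apply Lemma~\ref{lem:step2}.
\end{proof}

\subsection{Relations and Betti numbers}
\begin{lem}\label{lem:H0}
The homology of $D$ in weight zero is $A$.
\end{lem}
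\begin{proof}
The boundaries in weight zero form the ideal generated by the $r_{ijk}$. So it suffices to show that the standard monomials of weight zero span the quotient of $H^*(\Pi)$ by \eqref{R1}.

Over the algebra generated by the $a_{oj}$, this quotient is spanned by products of elements $\bar a_{ij}$ with $a$ of positive degree. View such a product as a directed graph with an edge $i\to j$ for each factor. Two parallel edges can be merged into one, with coefficients in the $a_{oj}$. For distinct $i,j,k\ne o$, relation \eqref{R1} gives
\[
\bar a_{kj}\bar b_{jk}=0,\qquad\bar a_{ij}\bar b_{ik}=\bar a_{ij}\bar b_{jk}+\bar a_{kj}\bar b_{ik},\qquad\bar a_{io}\bar b_{ik}=\bar a_{ko}\bar b_{ik}.
\]
The second identity shows that a path $i\to j\to k$ is a multiple of an edge $i\to k$. Together with the first, this implies that graphs with a directed cycle give zero.

An acyclic graph generates a partial order, in which we place $o$ at the top. If a vertex has two outgoing edges, rewrite them using the second or third identity. In each non-zero term that results, either the partial order is strictly larger, or it is unchanged and the source of one edge has moved up. So the process terminates, in graphs where each vertex has at most one outgoing edge. Joining each vertex $i\neq o$ that has none to $o$, with the label $1$, we obtain standard monomials.
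\end{proof}

\begin{lem}\label{lem:count}
The Poincar\'e polynomial of $A$ is
\[
\prod_{j=1}^n(1+b_jt+b_jt^2+t^3)\prod_{k=2}^{n-1}(1+bt+bt^2+kt^3).
\]
\end{lem}
\begin{proof}
Put $u=t^3$. By Theorem~\ref{thm:exact} and Lemma~\ref{lem:H0}, we can count standard monomials, giving each factor $\omega$ the value $-u$ and every other factor of degree $e$ the value $t^e$. Let $w_j=b_jt+b_jt^2+u$ for $j\ne o$, and $w_o=1+b_ot+b_ot^2+u$. The factors (1) contribute $\prod_{j\ne o}(1+w_j)$.

A block of size $m$ carries $(m-1)!$ increasing trees. Summing over partitions, we find that a vertex $j$ with $c$ children contributes
\[
(w_j)_c:=w_j(w_j-u)\cdots(w_j-(c-1)u).
\]
By Cayley's formula, the number of full trees in which each $j$ has $c_j$ children is the multinomial coefficient $(n-2)!/\big((c_o-1)!\prod_{j\ne o}c_j!\big)$. Since $(w_o)_{c}=w_o(w_o-u)_{c-1}$, Vandermonde's identity shows that the factors (2) and (3) contribute
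\[
w_o\Big(\sum_jw_j-u\Big)_{n-2}=w_o\prod_{k=2}^{n-1}(1+bt+bt^2+ku).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:fibre}
The map $s^*$ and the classes $\beta_{ij}$ induce an isomorphism of graded rings $A\otimes\Lambda(S)\cong H^*(\cH)$. For $\Bbbk=\Q$ it is $\pi_0\Diff^+(P_M)$-equivariant. The Poincar\'e polynomial of $\cH$ is \eqref{eq:poincare}.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:beta} and~\ref{prop:E2}, the spectral sequence of Proposition~\ref{prop:ss} has $E_2=D\otimes\Lambda(S)$. The classes $a_{ij}$ and $\beta_{ij}$ are permanent cycles, and $d_2\omega_{ijk}=0$ because $R^1=0$. So $d_2=0$.

The element $d_3\omega_{ijk}$ lies in $H^3(\Pi;R^0)\subset D$. By naturality it agrees with $r_{ijk}$ in every $K(F)$, hence also in $D$. Thus $E_4=A\otimes\Lambda(S)$ by Theorem~\ref{thm:exact} and Lemma~\ref{lem:H0}. This page is generated by permanent cycles, so the spectral sequence collapses there.

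It follows that $s^*$ factors through an injection of $A$. The $\beta_{ij}$ have odd degree, so we get a ring homomorphism $A\otimes\Lambda(S)\to H^*(\cH)$. It is an isomorphism because it is one on the associated graded. Equivariance follows from that of $s$ and from Proposition~\ref{prop:beta}. The Poincar\'e polynomial is given by Lemma~\ref{lem:count}.
\end{proof}

\section{Rational cohomology of moduli spaces}\label{sec:moduli}

We now pass from the fibre to $\BDiff^+(M)$. Coefficients are rational unless stated otherwise.

\subsection{Hyperbolic summands}
If the $P_j$ are hyperbolic, then $\Diff^+(P_M)$ is equivalent to the finite group $\Isom^+(P_M)$ by Gabai's theorem \cite{Gabai}. So $\cH\to\BDiff^+(M)$ is a finite regular cover, and Theorem~\ref{thm:fibre} gives the following.

\begin{cor}\label{cor:hyp}
If the $P_j$ are hyperbolic, then $H^*(\BDiff^+(M))\cong(A\otimes\Lambda(S))^{\Isom^+(P_M)}$. If $\Isom^+(P_M)$ is trivial, then \eqref{eq:poincare} is the Poincar\'e polynomial of $\BDiff^+(M)$ over $\Bbbk$.
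\end{cor}

\begin{cor}\label{cor:lift}
If $n\ge3$ and the $P_j$ are hyperbolic, then $\BDiff^+(M)\to B\pi_0\Diff^+(M)$ has no homotopy section over any finite index subgroup. In particular, no such subgroup lifts to $\Diff^+(M)$.
\end{cor}
\begin{proof}
Otherwise there is a finite index subgroup $\Phi\le\pi_1\cH$ and a map $B\Phi\to\cH$ that induces the inclusion. Let $F$ be the star with centre $3$. Moving $B_{13}$ in the complement of the other balls defines a homomorphism $\pi_1P_3\to\pi_1\cH^F\to\pi_1\cH$. Its composite with $s_*$ is the inclusion of the factor of $\pi_1\Pi$ given by $x_{13}$.

The preimage of $\Phi$ defines a finite cover $P'\to P_3$. As $\Pi$ is aspherical, the composite $P'\to B\Phi\to\cH\to\Pi$ is homotopic to $P'\to P_3\subset\Pi$. But $r_{123}$ vanishes on $\cH$, whereas it restricts to a generator of $H^3(P_3)$. This is a contradiction.
\end{proof}

\subsection{Rational homology spheres}
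Suppose that every $P_j$ is a rational homology sphere, with orientation class $\theta$. Put $\alpha_j=\sum_{i\ne j}\theta_{ij}$.

\begin{lem}\label{lem:On}
We have $A\cong O_n\otimes\Lambda(\alpha_1,\dots,\alpha_n)$, compatibly with $\fS$. The factor $O_n$ is generated by the classes $\Delta^j_{ik}$, subject to linear relations and the relations $\Delta^j_{ik}\Delta^k_{ij}=0$.
\end{lem}
\begin{proof}
Here $\Delta^j_{ik}=\epsilon(\theta_{ij}-\theta_{kj})$. Let $V\subset H^3(\Pi)$ be the span of these classes, so that $H^*(\Pi)=\Lambda(V)\otimes\Lambda(\alpha_1,\dots,\alpha_n)$. Relations \eqref{R1} and \eqref{R2} lie in $\Lambda(V)$ and have the stated form. Let $O'$ be the quotient of $\Lambda(V)$ by them.

The substitution $\theta_{ij}\mapsto e_{ij}$ kills \eqref{R2} and turns \eqref{R1} into Arnold's relation, which defines $H^*(\Conf_n(\R^4))$. We get a surjection $O'\to O_n$. Arnold's relation involves only differences, so $H^*(\Conf_n(\R^4))=O_n\otimes\Lambda(e_{12})$. Thus $O_n$ has Poincar\'e polynomial $\prod_{k=2}^{n-1}(1+kt^3)$. By Lemma~\ref{lem:count}, so does $O'$.
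\end{proof}

Let $W\subset H^3(\cH)$ be spanned by the $\alpha_j$ and the $\beta_{ij}$. It has dimension $2n-1$, and $H^*(\cH)=O_n\otimes\Lambda(W)$. This is the cohomology ring of $\Conf_n(\R^4)\times\SO(4)^{n-1}$.

Write $\mathcal G=\prod_j\Diff^+(P_j)$, so that $\Diff^+(P_M)=\mathcal G\rtimes\fS$. Then $H^*(\BDiff^+(M))=H^*(\cH\hq\mathcal G)^{\fS}$. By Theorem~\ref{thm:fibre}, the group $\pi_0\mathcal G$ acts trivially on $H^*(\cH)$.

\begin{lem}\label{lem:extend}
The inclusion $O_n\subset H^*(\cH)$ lifts to an $\fS$-equivariant ring homomorphism $O_n\to H^*(\cH\hq\mathcal G)$.
\end{lem}
\begin{proof}
Let $\widetilde\Delta^j_{ik}\in H^3(\cH\hq\mathcal G)$ be the pullback of the equivariant diagonal class of $P_j\times P_j$. Consider the part of the homotopy colimit indexed by the trees in which $j$ does not separate $i$ and $k$. There $B_{ij}=B_{kj}$, so $\widetilde\Delta^j_{ik}$ restricts to the Euler class of an oriented bundle of rank $3$, which is zero. Every chain of trees lies in this part or in the corresponding part with $j$ and $k$ exchanged, as one sees from its largest element. Hence $\widetilde\Delta^j_{ik}\widetilde\Delta^k_{ij}=0$.

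It remains to show that a linear combination of the $\widetilde\Delta^j_{ik}$ that vanishes on $\cH$ is zero. Since $H^1(\cH)=H^2(\cH)=0$, such a combination is pulled back from $H^3(B\mathcal G)$. Let $F$ be a full tree that is a path. Each $\widetilde\Delta^j_{ik}$ vanishes on $\cH^F\hq\mathcal G$, because $B_{ij}$ and $B_{kj}$ are either equal or disjoint. By \eqref{eq:full}, $\cH^F$ has the rational cohomology of a product of 3-spheres. So $H^3(B\mathcal G)$ injects into $H^3(\cH^F\hq\mathcal G)$, and the combination is zero.
\end{proof}

\begin{thm}\label{thm:qhs}
If $M$ is a rational homology sphere, there is an isomorphism of graded rings
\[
H^*(\BDiff^+(M))\cong\Big(O_n\otimes H^*_{\SO(3)}\Big(\prod_j\BDiff_{D^3}(P_j)\Big)\Big)^{\fS}.
\]
\end{thm}
\begin{proof}
Let $Q=\big(\prod_j\Fr^+(P_j)\big)/\SO(3)$. The equivariant cohomology in the statement is $H^*(Q\hq\mathcal G)$, and $H^*(Q)$ is the exterior algebra on $H^3(Q)$.

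Let $\star$ be the star with unmarked centre, or the single edge if $n=2$. In the left-invariant framing of $S^3$, the group $\SO(4)$ acts on frames through a homomorphism to $\SO(3)$. Recording frames therefore defines a map $\cC([n])\to\SO(3)\backslash\SO(3)^n$, with fibre $\Conf_{n-1}(\R^3)$. By Theorem~\ref{thm:BBS} we obtain maps
\[
\cH\longleftarrow\cH^\star\longrightarrow Q ,
\]
which are equivariant for $\mathcal G$ and compatible with relabelling by $\fS$. They induce isomorphisms $W\cong H^3(\cH^\star)\cong H^3(Q)$. For the first of these, note that $\alpha_j$ restricts to a non-zero multiple of the orientation class of $P_j$, and that the $\beta_{ij}$ span $H^3(\cC([n]))$. In particular $\pi_0\mathcal G$ acts trivially on $H^*(Q)$.

Now take homotopy orbits by $\mathcal G$. In both $\cH\hq\mathcal G$ and $Q\hq\mathcal G$, the classes in $W$ transgress to $H^4(B\mathcal G)$, for degree reasons. We have $H^1(\cH^\star)=0$, and $H^2(\cH^\star)$ is spanned by tripod classes, which extend to $\cH^\star\hq\mathcal G$. So the Serre spectral sequence of $\cH^\star\hq\mathcal G$ has $E_4^{4,0}=H^4(B\mathcal G)$. By naturality, the two transgressions agree.

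Let $\Omega$ denote polynomial de Rham forms. Choose cocycles $\tau\colon W\to\Omega^4(B\mathcal G)$ that represent the transgression. On both total spaces, choose primitives of $\tau(w)$ that restrict to $w$ on the fibre. By averaging, we can make these choices $\fS$-equivariant. We obtain equivariant maps of commutative differential graded algebras
\[
\Omega(Q\hq\mathcal G)\longleftarrow C:=\big(\Omega(B\mathcal G)\otimes\Lambda(W),\ dw=\tau(w)\big)\longrightarrow\Omega(\cH\hq\mathcal G).
\]
The left map is a quasi-isomorphism, as it is an isomorphism on the $E_2$-pages of the Serre spectral sequences. Together with Lemma~\ref{lem:extend}, this gives an equivariant ring homomorphism
\[
O_n\otimes H^*(Q\hq\mathcal G)\longrightarrow H^*(\cH\hq\mathcal G).
\]
If we choose cocycles for a basis of $O_n$, it is induced by an $\Omega(B\mathcal G)$-linear chain map $O_n\otimes C\to\Omega(\cH\hq\mathcal G)$. Since $H^*(\cH)=O_n\otimes\Lambda(W)$, this map is also an isomorphism on $E_2$-pages. The theorem follows by taking $\fS$-invariants.
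\end{proof}

\section{Example: connected sums of lens spaces}\label{sec:lens}

For lens spaces, the equivariant cohomology in Theorem~\ref{thm:qhs} can be read off from the isometry groups.

\begin{cor}\label{cor:lens}
Let $P_j=L(m_j,q_j)$ and $J=\{j\mid q_j^2\not\equiv1\bmod m_j\}$. Then
\[
H^*(\BDiff^+(M))\cong\Big(O_n\otimes\Q[p,\,z_j:j\in J]/\langle z_j^2-p^2\rangle\Big)^{\fS},
\]
where $|p|=|z_j|=4$, and $\fS$ fixes $p$ and permutes the $z_j$.
\end{cor}
\begin{proof}
Write $L=L(m,q)=S^3/Z$, where the cyclic group $Z$ lies in the maximal torus $T\subset\SO(4)$. Let $\mathcal K$ be the normaliser of $Z$ in $\SO(4)$. The generalised Smale conjecture \cite{HKMR,BK} gives $\Diff^+(L)\simeq\mathcal K/Z$. Hence
\[
\BDiff_{D^3}(L)\hq\SO(3)\simeq L\hq\Diff^+(L)\simeq S^3\hq\mathcal K .
\]
The cohomology of this space is the ring of invariants in $H_T^*(S^3)=\Q[u,v]/\langle uv\rangle$ under the stabiliser of $Z$ in the Weyl group of $\SO(4)$. The stabiliser always contains $(u,v)\mapsto(-u,-v)$. It contains $(u,v)\mapsto(v,u)$ exactly when $q^2\equiv1\bmod m$.

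Put $p=u^2+v^2$, which is the first Pontryagin class from $B\SO(3)$, and put $z=u^2-v^2$. The ring of invariants is $\Q[p]$ if $q^2\equiv1$, and $\Q[p,z]/\langle z^2-p^2\rangle$ otherwise. Both are free over $\Q[p]=H^*(B\SO(3))$. By the Eilenberg--Moore spectral sequence, the equivariant cohomology of the product over $j$ is the tensor product of these rings over $\Q[p]$. Now apply Theorem~\ref{thm:qhs}.
\end{proof}

\begin{ex}
If the $P_j$ are pairwise non-diffeomorphic and $J=[n]$, then $\BDiff^+(M)$ has Poincar\'e series
\[
\frac{(1+t^4)^n}{1-t^4}\ \prod_{k=2}^{n-1}(1+kt^3).
\]
For two generic lens spaces the ring was found by Lelkes \cite{Lelkes}. At the other extreme, take $M=(\mathbb{RP}^3)^{\sharp n}$. The invariants of the full symmetric group in $H^*(\Conf_n(\R^4))$ are spanned by $1$ and $\sum e_{ij}$, so $O_n^{\fS}=\Q$. Therefore $H^*(\BDiff^+(M))\cong\Q[p]$ for every $n\ge2$.
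\end{ex}

\end{document}
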